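\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sctends}{\xrightarrow{\ \text{s.c}\ }}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Learning the ergodic decomposition by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al-Najjar and Shmaya proved that a Bayesian observer of a stationary process
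comes to predict, in most periods, nearly as if he had been told its ergodic
component. We derive their theorem from one elementary inequality and
Birkhoff's ergodic theorem, by showing that countably many calibration tests
pin down the predictions.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that an agent watches a finite-valued process and holds a stationary
belief $\mu$ about it. His belief is a mixture of ergodic laws $\mu_\theta$, and
he does not know which of them generates the data. Al-Najjar and
Shmaya~\cite{AS14,AS18} showed that this ignorance eventually has little effect
on his predictions. For almost every $\theta$, the predictions of $\mu$ and
$\mu_\theta$ about the next outcome are almost surely close, except in a set of
periods of density zero.

This paper gives a simpler proof. A Bayesian is sure that he will pass any given
calibration test. He is therefore sure to pass countably many, and so he passes
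them under almost every $\mu_\theta$. We write down a countable list of tests
such that, under any stationary law, all forecasts that pass them agree on
average. Since the predictions of $\mu_\theta$ also pass, the theorem follows.

The proof in~\cite{AS14} conditions on the $\sigma$-algebra of invariant sets.
It needs the fact that these sets are determined, up to null sets, by the
infinite past. It applies the martingale convergence theorem and Maker's ergodic
theorem for sequences of functions~\cite{Maker}, once with the invariant sets
and once without, and it returns to the components $\mu_\theta$ through a
quotient space. None of these steps appears here. We use the ordinary ergodic
theorem for one bounded function, approximation by functions of finitely many
outcomes, and a second-moment computation. The decomposition enters only through
the remark that an event of $\mu$-probability one has $\mu_\theta$-probability
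one for almost every $\theta$. In particular, the components need not be ergodic
and the realization need not determine the parameter. We do keep one idea
from~\cite{AS14}: two forecasts are compared by comparing each with the forecast
based on the infinite past.

The question belongs to the literature on merging of opinions that began with
Blackwell and Dubins~\cite{BD}. The near-horizon notions of merging are due to
Kalai and Lehrer~\cite{KL} and Lehrer and Smorodinsky~\cite{LS}, and learnable
decompositions to Jackson, Kalai and Smorodinsky~\cite{JKS}.

Our method comes from a second literature, on calibration. Dawid showed that a
Bayesian expects to be calibrated~\cite{Dawid82}, and that two forecasts which
meet a sufficiently rich calibration criterion agree
asymptotically~\cite{Dawid85}. Kalai, Lehrer and Smorodinsky~\cite{KLS}
characterized merging by calibration tests, and Noguchi~\cite{Noguchi}
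characterized the sets of laws with which one prior can merge in terms of
countable families of conditioning rules. Lemmas~\ref{le:lln}
and~\ref{le:agree} below are versions of Dawid's two principles. What matters
for us is that in the second lemma one explicit countable family of tests serves
for all stationary laws at once.

A third source is universal prediction. Playing finite-memory predictors against
the infinite past is familiar from Algoet and Cover~\cite{AC},
Algoet~\cite{Algoet}, and Gy\"orfi, Lugosi and Morvai~\cite{GLM}; see also
Nobel~\cite{Nobel} for the links between optimal prediction and calibration. The
analysis in~\cite{GLM} relies on Breiman's form of Maker's theorem. We can do
without it because our finite-memory predictors are fixed functions of the last
few outcomes. They serve only to define tests, and nobody has to estimate them.

\section{Formal model}

\subsection{Preliminaries}
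Let $A$ be a finite set of \emph{outcomes}, let $\Omega=A^\bbn$ with
$\bbn=\{0,1,\dots\}$, and let $\zeta_0,\zeta_1,\dots$ be the coordinate maps. A
\emph{belief} is a Borel probability measure on $\Omega$. It is
\emph{stationary} if it is invariant under the left shift, and \emph{ergodic} if
it is an extreme point of the set of stationary beliefs.

\begin{definition}
A \emph{decomposition} of a belief $\mu$ consists of a standard probability
space $(\Theta,\calb,\lambda)$ and a measurable family of beliefs
$(\mu_\theta)_{\theta\in\Theta}$, its \emph{components}, such that
\begin{equation}\label{eq:decomposition}
\mu(S)=\int_\Theta\mu_\theta(S)\,\lambda(\dd\theta)
\quad\text{for every Borel set }S\subseteq\Omega.
\end{equation}
\end{definition}

For a stationary $\mu$ there is exactly one probability measure on the ergodic
beliefs whose mixture is $\mu$. This is the \emph{ergodic decomposition} of
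$\mu$.

\subsection{Learning}
Write $\mu(\cdot|a_0,\dots,a_{n-1})$ for the distribution of $\zeta_n$ under
$\mu$ given the history $(a_0,\dots,a_{n-1})$. After a history of probability
zero, choose it arbitrarily. For distributions $p,q$ on $A$ put
$\|p-q\|=\max_{a\in A}|p(a)-q(a)|$. For a bounded sequence $x_n$ we write
$x_n\sctends 0$ (strong Ces\`aro convergence) if
$\frac1N\sum_{n<N}|x_n|\to0$.

\begin{definition}
A belief $\mu$ \emph{weakly merges} to a belief $\nu$ if
\[
\|\mu(\cdot|\zeta_0,\dots,\zeta_{n-1})-\nu(\cdot|\zeta_0,\dots,\zeta_{n-1})\|
\sctends 0\quad\nu\text{-a.s.}
\]
A decomposition of $\mu$ is \emph{weakly learnable} if $\mu$ weakly merges to
$\lambda$-almost every component.\footnote{We follow the terminology
of~\cite{AS14}. Elsewhere this notion is often called almost weak merging.}
\end{definition}

\section{Main Theorem}

Our goal is the following result, which is Theorem~3.1 of~\cite{AS14}.

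\begin{theorem}[Al-Najjar and Shmaya]\label{th:main}
If $\mu$ is a stationary belief, then its ergodic decomposition is weakly
learnable.
\end{theorem}

It is tempting to test the agent by betting, in every period, on the direction
in which his prediction differs from that of $\mu_\theta$. If the two do not
weakly merge, such a test detects it under $\mu_\theta$, whereas the agent passes
every fixed test with $\mu$-probability one. But the test depends on $\theta$,
and uncountably many null events may cover the whole space. An example
from~\cite{JKS} shows that this happens.

\begin{example}
Let $\mu$ be the law of fair coin tosses, decomposed into the point masses on
realizations. The agent always predicts $1/2$, while each component predicts $0$
or $1$. He merges with none of them.
\end{example}

When the components are stationary, we can replace $\mu_\theta$ in the test by a
rule with finite memory and rational values. There are only countably many such
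rules, so the obstacle disappears.

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Ergodic beliefs are stationary, so it is enough to prove a more general
statement.

\begin{theorem}\label{th:general}
Take any decomposition of any belief $\mu$. For $\lambda$-almost every $\theta$,
if $\mu_\theta$ is stationary then $\mu$ weakly merges to $\mu_\theta$.
\end{theorem}

We regard functions on $\Omega$ as functions on $A^\bbz$ that ignore the
negative coordinates. Let $T$ be the left shift on $A^\bbz$ and let
$\calf_n=\sigma(\zeta_m:m<n)$. We use three textbook facts
(see, e.g.,~\cite{Kallenberg}). A stationary belief $\nu$ extends to a
$T$-invariant probability measure on $A^\bbz$, also denoted $\nu$. Functions of
finitely many of $\zeta_{-1},\zeta_{-2},\dots$ are dense in $L^1(\calf_0,\nu)$.
Finally, by Birkhoff's theorem, for bounded measurable $Z$ the averages
$\frac1N\sum_{n<N}Z\circ T^n$ converge $\nu$-a.s.\ to a limit whose expectation
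is $EZ$.

As $A$ is finite, we may treat each outcome separately. Fix $a\in A$ and let
$Y_n$ be the indicator of $\{\zeta_n=a\}$. A \emph{forecast} is a sequence
$r=(r_n)_{n\ge0}$ in which $r_n$ is $[0,1]$-valued and $\calf_n$-measurable.
Each belief $\rho$ has its forecast $r^\rho_n=\rho(a|\zeta_0,\dots,\zeta_{n-1})$.
A \emph{benchmark} is a forecast of the form
\[
g_n=\gamma(\zeta_{n-k},\dots,\zeta_{n-1})\ \text{ for }n\ge k,
\qquad g_n=0\ \text{ for }n<k,
\]
where $k\ge1$ and $\gamma:A^k\to[0,1]\cap\bbq$. The set of benchmarks is
countable. Call $r$ \emph{calibrated} at a realization if, at that realization,
\[
\frac1N\sum_{n<N}\sgn(r_n-g_n)\,(r_n-Y_n)\longrightarrow0
\quad\text{for every benchmark }g.
\]

\begin{lemma}\label{le:lln}
Under any probability measure, let $(\calg_n)_{n\ge0}$ be a filtration such that
$Y_n$ is $\calg_{n+1}$-measurable, and let $s_n$ be $\calg_n$-measurable with
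$|s_n|\le1$. Then
\[
\frac1N\sum_{n<N}s_n\bigl(Y_n-E(Y_n|\calg_n)\bigr)\longrightarrow0
\quad\text{a.s.}
\]
In particular, for every belief $\rho$ the forecast $r^\rho$ is calibrated
$\rho$-a.s.
\end{lemma}

\begin{proof}
This is Rajchman's classical argument. The $n$th summand is bounded by $1$, is
$\calg_{n+1}$-measurable, and has mean zero given $\calg_n$. Hence the summands
are orthogonal, and the sum $S_N$ of the first $N$ satisfies $ES_N^2\le N$. Thus
$E\sum_{j\ge1}(S_{j^2}/j^2)^2<\infty$, so $S_{j^2}/j^2\to0$ a.s. For
$j^2\le N<(j+1)^2$ we have $|S_N|\le|S_{j^2}|+2j$, so $S_N/N\to0$ a.s. For the
last claim take $\calg_n=\sigma(\zeta_0,\dots,\zeta_{n-1})$ and
$s_n=\sgn(r^\rho_n-g_n)$, for each of the countably many benchmarks $g$.
\end{proof}

\begin{lemma}\label{le:agree}
Let $\nu$ be stationary, let $\pi_n=E_\nu(Y_n|\calf_n)$, and let $r$ be a
forecast. Then $r_n-\pi_n\sctends0$ at $\nu$-almost every realization at which
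$r$ is calibrated.
\end{lemma}

\begin{proof}
By stationarity we may take $0\le\pi_0\le1$ and $\pi_n=\pi_0\circ T^n$. Fix
$\ep>0$. Approximate $\pi_0$ in $L^1$ by a function of finitely many past
outcomes, then truncate and round its values. This gives
$\gamma:A^k\to[0,1]\cap\bbq$ such that
$Z=|\pi_0-\gamma(\zeta_{-k},\dots,\zeta_{-1})|$ has $EZ<\ep$. Let $g$ be the
corresponding benchmark and put $s_n=\sgn(r_n-g_n)$. For $n\ge k$ we have
$|\pi_n-g_n|=Z\circ T^n$, and therefore
\begin{equation}\label{eq:key}
|r_n-\pi_n|\ \le\ s_n(r_n-g_n)+Z\circ T^n
\ \le\ s_n(r_n-Y_n)+s_n(Y_n-\pi_n)+2\,Z\circ T^n.
\end{equation}
Consider the averages of the three terms on the right. The first tends to $0$ on
the event $C$ that $r$ is calibrated. The second tends to $0$ a.s., by
Lemma~\ref{le:lln} with $\calg_n=\calf_n$. The third converges a.s.\ to a limit
with expectation $2EZ$, by Birkhoff's theorem. Hence
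\[
\int_C\ \limsup_{N\to\infty}\frac1N\sum_{n<N}|r_n-\pi_n|\ \dd\nu\le2\ep .
\]
The left side does not depend on $\ep$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{le:lln}, $r^\mu$ is calibrated $\mu$-a.s.
By~\eqref{eq:decomposition}, it is then calibrated $\mu_\theta$-a.s.\ for
$\lambda$-almost every $\theta$. Take such a $\theta$ and suppose that
$\nu=\mu_\theta$ is stationary. By Lemma~\ref{le:lln}, $r^\nu$ is also
calibrated $\nu$-a.s. Applying Lemma~\ref{le:agree} to both forecasts gives
\[
|r^\mu_n-r^\nu_n|\le|r^\mu_n-\pi_n|+|r^\nu_n-\pi_n|\sctends0
\quad\nu\text{-a.s.}
\]
Summing over the finitely many outcomes $a$ shows that $\mu$ weakly merges to
$\nu$.
\end{proof}

\section{Finer decompositions}

Theorem~4.1 of~\cite{AS14} treats decompositions induced by a shift-invariant
$\sigma$-algebra contained in the past. Their components need not be stationary.
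The same two lemmas give this result, and show that shift invariance can be
dropped.

\begin{theorem}\label{th:past}
Let $\mu$ be stationary and let $\alpha$ be an $\calf_0$-measurable map from
$A^\bbz$ to a standard Borel space $\Theta$. Let $\lambda$ be the law of
$\alpha$, and let $\mu_\theta$ be the conditional law of $(\zeta_n)_{n\ge0}$
given $\alpha=\theta$. This decomposition of $\mu$ is weakly learnable.
\end{theorem}

\begin{proof}
Let $\calg_n=\sigma(\alpha,\zeta_0,\dots,\zeta_{n-1})\subseteq\calf_n$. The pair
$(\alpha,(\zeta_n)_{n\ge0})$ has law $\lambda(\dd\theta)\mu_\theta(\dd\omega)$,
so the forecast $r_n=\mu_\alpha(a|\zeta_0,\dots,\zeta_{n-1})$ is a version of
$E_\mu(Y_n|\calg_n)$. By Lemma~\ref{le:lln}, both $r$ and $r^\mu$ are calibrated
$\mu$-a.s. By Lemma~\ref{le:agree} with $\nu=\mu$, we get
$r_n-r_n^\mu\sctends0$ $\mu$-a.s. By Fubini's theorem,
$r^{\mu_\theta}_n-r^\mu_n\sctends0$ $\mu_\theta$-a.s.\ for $\lambda$-almost
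every $\theta$.
\end{proof}

Up to null sets, every sub-$\sigma$-algebra of $\calf_0$ is generated by such a
map $\alpha$. This applies to the past tail $\bigcap_n\calf_{-n}$. For a
finite-valued stationary process the past and future tails agree up to null
sets~\cite[Section~7]{Weiss}. So, as in~\cite[Theorem~5.2]{AS14}, the
decomposition induced by the future tail is weakly learnable too.

\section{Extensions}

The extensions indicated in~\cite{AS14} require only small changes to
Section~\ref{se:proof}.

\subsection{Longer horizons}
Fix $h\ge1$ and a block $b\in A^h$. Let $Y_n$ be the indicator that
$(\zeta_n,\dots,\zeta_{n+h-1})=b$, and let
$r^\rho_n=E_\rho(Y_n|\zeta_0,\dots,\zeta_{n-1})$. In Lemma~\ref{le:lln} the
variable $Y_n$ is now $\calg_{n+h}$-measurable. Summands whose indices differ by
at least $h$ are still orthogonal, so $ES_N^2\le2hN$. The rest of the proof is
unchanged, and Theorem~\ref{th:general} holds for predictions about the next $h$
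outcomes.

\subsection{Infinite set of outcomes}
Let $A$ be a compact metric space, and fix Borel versions of the predictive
distributions. Choose a uniformly dense sequence $\varphi_1,\varphi_2,\dots$ of
continuous functions from $A$ to $[0,1]$. For each $j$, run the proof with
$Y_n=\varphi_j(\zeta_n)$, letting $\gamma$ range over a countable uniformly dense
set of continuous functions from $A^k$ to $[0,1]$. These functions approximate
every $[0,1]$-valued Borel function on $A^k$ in $L^1$, under every probability
measure. We obtain Theorem~\ref{th:general} with $\|p-q\|$ replaced by
\[
d(p,q)=\sum_{j\ge1}2^{-j}\Bigl|\int\varphi_j\,\dd p-\int\varphi_j\,\dd q\Bigr|.
\]
The metric $d$ and the Prohorov metric induce the same compact topology, so they
are uniformly equivalent, and the theorem holds for the Prohorov metric as well.

\subsection{Relaxing stationarity}
In Theorem~\ref{th:general} it suffices that $\mu_\theta$ be absolutely
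continuous with respect to some stationary belief $\nu$. Indeed, for
$\lambda$-almost every $\theta$ both $r^\mu$ and $r^{\mu_\theta}$ are calibrated
$\mu_\theta$-a.s. The event that both are calibrated and yet
$r^\mu_n-r^{\mu_\theta}_n\sctends0$ fails is $\nu$-null by
Lemma~\ref{le:agree}, hence $\mu_\theta$-null. For example, let $\mu$ be
stationary with ergodic components $\mu_\theta$, and let $\mu(B)>0$. Then the
decomposition of $\mu(\cdot|B)$ into the beliefs $\mu_\theta(\cdot|B)$, with
prior $\mu_\theta(B)\lambda(\dd\theta)/\mu(B)$, is weakly learnable.

\end{document}
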